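\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Asymptotic profiles of Choquard ground states]
{A short derivation of the asymptotic profiles of Choquard ground states
with two attractive nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ground states of the equation
$$-\Delta v+v=f(v)+\lambda g(v)\quad\text{in }\R^N,\qquad N\ge3,$$
where one of $f,g$ is the Choquard nonlinearity
$(I_\alpha*|v|^p)|v|^{p-2}v$ and the other is $|v|^{q-2}v$. Ma and Moroz
found their limit profiles and sharp rescalings as $\lambda\to0$ in three
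critical and two subcritical regimes. We give a short proof of all five
results. The two energy critical regimes are treated together, by comparison
with a power of $|x|$ and by Plancherel's theorem. No Kelvin transform, Moser
iteration, bubble decomposition or truncated test function is needed. The
proof also yields the exact constants in the blow-up rates, and it removes
the restriction $p>2$ when $N=q=4$.
\end{abstract}
\maketitle

\section{Introduction}

Standing waves $\psi=e^{-i\eps t}u(x)$ of the Schr\"odinger equation
$$i\psi_t=\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+|\psi|^{q-2}\psi$$
are described by the Choquard equation
\begin{equation}\label{Pe}
-\Delta u+\eps u=(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u\quad\text{in }\R^N.
\end{equation}
Here $N\ge3$, $0<\alpha<N$, $\frac{N+\alpha}N\le p\le\frac{N+\alpha}{N-2}$,
$2<q\le2^*=\frac{2N}{N-2}$, and
$$I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}2)}
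{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\,|x|^{\alpha-N}$$
is the Riesz kernel. A suitable multiple of $u(x/\sqrt\eps)$ solves an
equation with frequency one, in which a power of $\eps$ multiplies one of the
two nonlinear terms. Unless $q=\frac{2(2p+\alpha)}{2+\alpha}$, when $\eps$
disappears, the limits $\eps\to0$ and $\eps\to\infty$ thus become problems
in which one nonlinearity has a small coefficient $\lambda$.

These problems were solved by Ma and Moroz \cite[Theorems 2.1--2.5]{MM},
after related work on local equations \cite{MoMu,AIIKN,MMloc} and on Choquard
equations with local repulsion \cite{LiuMo}. We refer throughout to the
preprint \cite{MM}; the corresponding journal papers are \cite{MMa,MMb}.
Extensions to more general nonlinearities are given in \cite{MMgen,LMW,MW}.

Most of the work in \cite{MM} goes into the energy critical regimes
$p=\frac{N+\alpha}{N-2}$ and $q=2^*$ for $N=3,4$, where the limit profile is
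not in $L^2$. Each regime is handled there by energy estimates for truncated
bubbles, a bubble decomposition, exponential barriers, and a uniform bound
$C(1+|x|)^{2-N}$ for the rescaled ground states. This bound comes from a
Kelvin transform and a Moser iteration modelled on \cite{AIIKN}, and for
$q=2^*$ it requires separate estimates in three regions of the
$(\alpha,p)$ plane. The same iteration lemma is used in \cite{MMgen,LMW}.

Our proof replaces these steps by three observations.
\begin{enumerate}
\item Decay like $|x|^{-\beta}$ for every $\beta<N-2$ is enough. It follows
from an inequality $M\le C+\frac12M$ for the corresponding weighted supremum,
with one proof for both regimes and all dimensions.
\item By the Poho\v zaev identity, the small nonlinearity contributes a
negligible part of the $L^2$ norm. The remaining part is computed by
Plancherel's theorem, and this determines the concentration scale.
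\item The sharp upper bound for the least energy at $\lambda$ is obtained by
using the ground state at $\lambda/2$ as a test function.
\end{enumerate}

Several ingredients are taken from earlier work. Normalisation by the maximum
is standard in blow-up analysis and is used in \cite{AIIKN}. The Poho\v zaev
identity is used to control the scale in \cite{MoMu,MMloc,MM}. Power barriers
are classical, and appear in \cite{MM} for $N\ge5$ and $p>2$. Our way of
sharing a weight between the two factors of the Choquard term is a pointwise
version of a device of Moroz and Van Schaftingen \cite{MVS}. For local
equations, the low frequency behaviour of the resolvent is exploited in
\cite{CG,AM}. Finally, the rescaling, the $H^1$ bound and the test function
in Section~\ref{s4} are those of \cite[Section 4]{MM}, and the subcritical
argument in Section~\ref{s6} is essentially that of \cite[Section 7]{MM}.

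\smallskip
\noindent\textbf{Organization of the paper.} The theorems are stated in
Section~\ref{s2}. Section~\ref{s3} lists the known facts that we use and
proves the energy estimates common to all regimes. Sections~\ref{s4},
\ref{s5} and \ref{s6} treat the lower critical, energy critical and
subcritical regimes, and are independent of each other.

\smallskip
\noindent\textbf{Basic notations.} We put $d=\frac{N-2}2$. The norm of
$L^t=L^t(\R^N)$ is $\|\cdot\|_t$, the space $D^{1,2}$ has the norm
$\|\nabla u\|_2$, and $\|u\|_{H^1}^2=\|\nabla u\|_2^2+\|u\|_2^2$.
The parameter $\lambda>0$ is always small, and constants $c,C>0$ do not
depend on it. We write $a\lesssim b$ if $a\le Cb$, $a\sim b$ if
$a\lesssim b\lesssim a$, and $a\simeq b$ if $a/b\to1$ as $\lambda\to0$.

\section{Main Results}\label{s2}

Let $T_\rho u=\rho^{-d}u(\cdot/\rho)$. To each of the two potential energies
$F$ we attach a degree $n$, a Lebesgue exponent $r\in[2,2^*]$ and a weight
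$\gamma_F$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
F&n&r&\gamma_F\\ \hline
L_q(u)=\int|u|^q&q&q&N-q\,\frac{N-2}{2}\\
D_p(u)=\int(I_\alpha*|u|^p)|u|^p&2p&\frac{2Np}{N+\alpha}&N+\alpha-p(N-2)
\end{array}
$$
In both rows $\gamma_F=n(\frac Nr-d)$, and
\begin{equation}\label{scal}
F(T_\rho u)=\rho^{\gamma_F}F(u),\qquad
\|T_\rho u\|_r^n=\rho^{\gamma_F}\|u\|_r^n .
\end{equation}
Let $K$ be one of $L_q,D_p$ and let $P$ be the other. Denote their degrees by
$k,s>2$, and put $f=K'/k$ and $g=P'/s$. We study the equation
\begin{equation}\label{Q}
-\Delta v+v=f(v)+\lambda g(v)\quad\text{in }\R^N.
\end{equation}
For $K=D_p$ this is the equation $(Q_\lambda)$ of \cite{MM}, and for $K=L_q$
it is $(Q_\mu)$ with $\mu=\lambda$. Its action and its Nehari level are
$$J_\lambda(u)=\frac12\|u\|_{H^1}^2-\frac1kK(u)-\frac\lambda sP(u),\qquad
m_\lambda=\inf_{u\in H^1\setminus\{0\}}\max_{t>0}J_\lambda(tu).$$
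A \emph{ground state} is a nontrivial solution $v\in H^1$ with
$J_\lambda(v)=m_\lambda$. In what follows $\{v_\lambda\}$ is an arbitrary
family of radial ground states, with the sign chosen so that $v_\lambda>0$
(see Section~\ref{s3}).

There are five regimes, each with its own Hilbert space $X$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|c}
&K&\text{exponents}&X\\ \hline
\rm(C1)&D_p&p=\frac{N+\alpha}N,\quad 2<q<2+\frac4N&L^2\\
\rm(C2)&D_p&p=\frac{N+\alpha}{N-2},\quad 0<\gamma_P<\min\{2,N-2\}&D^{1,2}\\
\rm(C3)&L_q&q=2^*,\quad 0<\gamma_P<\min\{2,N-2\}&D^{1,2}\\
\rm(C4)&D_p&\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2},\quad 2<q\le2^*&H^1\\
\rm(C5)&L_q&\frac{N+\alpha}N\le p\le\frac{N+\alpha}{N-2},\quad 2<q<2^*&H^1
\end{array}
$$
In (C2) the condition on $\gamma_P$ means $2<q<2^*$ if $N\ge4$, and $4<q<6$
if $N=3$. In (C3) it means $1+\frac\alpha{N-2}<p<\frac{N+\alpha}{N-2}$ if
$N\ge4$, and $2+\alpha<p<3+\alpha$ if $N=3$. Set
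\begin{equation}\label{S}
S_*=\inf_{u\in X\setminus\{0\}}\frac{\|u\|_X^2}{K(u)^{2/k}},\qquad
\Lambda=S_*^{\frac k{k-2}},\qquad m_0=\Big(\frac12-\frac1k\Big)\Lambda.
\end{equation}
In the five regimes $S_*$ is, in order, the constant
$S_1,S_\alpha,S,S_p,S_q$ of \cite{MM}. The \emph{limit equation} is
$E'(u)=0$, where $E(u)=\frac12\|u\|_X^2-\frac1kK(u)$.

In (C1) the limit equation is $U=f(U)$. Let $U_1$ be the positive multiple of
$(1+|x|^2)^{-N/2}$ that solves it, and let
$U_\rho=\rho^{-N/2}U_1(\cdot/\rho)$.

\begin{theorem}\label{T1}
Assume {\rm(C1)}, and put $\kappa=\frac{N(q-2)}2\in(0,2)$ and
$\zeta_\lambda=\lambda^{-1/(2-\kappa)}$. As $\lambda\to0$,
$$w_\lambda:=\zeta_\lambda^{N/2}v_\lambda(\zeta_\lambda\,\cdot)\to U_{\rho_0}
\ \text{ in }H^1,\qquad
\rho_0=\left(\frac{q\|\nabla U_1\|_2^2}{\kappa\|U_1\|_q^q}\right)^{\frac1{2-\kappa}}.$$
Moreover,
$$v_\lambda(0)\sim\zeta_\lambda^{-N/2},\qquad
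\|\nabla v_\lambda\|_2^2\sim\lambda\|v_\lambda\|_q^q\sim m_0-m_\lambda
\sim\zeta_\lambda^{-2},$$
and both $\|v_\lambda\|_2^2$ and $D_p(v_\lambda)$ equal
$\Lambda+O(\zeta_\lambda^{-2})$.
\end{theorem}

In (C2) and (C3) the limit equation is $-\Delta W=f(W)$. Let $c_*>0$ be the
constant for which $W_1=c_*(1+|x|^2)^{-d}$ solves it, and let
$W_\rho=T_\rho W_1$.

\begin{theorem}\label{T2}
Assume {\rm(C2)} or {\rm(C3)}, and put $\gamma=\gamma_P$ and
$b=\frac\gamma sP(W_1)$. Define $\zeta_\lambda$ by
$v_\lambda(0)=c_*\zeta_\lambda^{-d}$. As $\lambda\to0$,
$$w_\lambda:=\zeta_\lambda^{d}v_\lambda(\zeta_\lambda\,\cdot)\to W_1
\quad\text{in $D^{1,2}$ and in $L^t$ for }\tfrac N{N-2}<t<\infty,$$
and
\begin{equation}\label{rates}
\renewcommand{\arraystretch}{2.1}
\begin{array}{lll}
\zeta_\lambda^{2-\gamma}\simeq\dfrac{b\,\lambda}{\|W_1\|_2^2},
&\|w_\lambda\|_2^2\simeq\|W_1\|_2^2&\text{if }N\ge5,\\
\zeta_\lambda^{2-\gamma}\simeq
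\dfrac{(2-\gamma)\,b\,\lambda}{2\pi^2c_*^2\ln(1/\lambda)},\quad
&\|w_\lambda\|_2^2\simeq\dfrac{2\pi^2c_*^2}{2-\gamma}\ln\dfrac1\lambda\quad
&\text{if }N=4,\\
\zeta_\lambda^{1-\gamma}\simeq\dfrac{b\,\lambda}{2\pi c_*^2},
&\|w_\lambda\|_2^2\simeq\dfrac{2\pi c_*^2}{\zeta_\lambda}&\text{if }N=3.
\end{array}
\end{equation}
Moreover,
$$P(v_\lambda)\simeq P(W_1)\zeta_\lambda^\gamma,\qquad
\|v_\lambda\|_2^2\simeq b\lambda\zeta_\lambda^\gamma,\qquad
m_0-m_\lambda\sim\lambda\zeta_\lambda^\gamma,$$
and both $\|\nabla v_\lambda\|_2^2$ and $K(v_\lambda)$ equal
$\Lambda+O(\lambda\zeta_\lambda^\gamma)$. If $N\ge5$ and
$\xi_\lambda=\lambda^{1/(2-\gamma)}$, then
$$\xi_\lambda^dv_\lambda(\xi_\lambda\,\cdot)\to W_{\rho_0}\ \text{ in }H^1,
\qquad\rho_0=\big(b/\|W_1\|_2^2\big)^{\frac1{2-\gamma}}.$$
\end{theorem}

In (C4) and (C5) the limit equation is $-\Delta v+v=f(v)$.

\begin{theorem}\label{T3}
Assume {\rm(C4)} or {\rm(C5)}. Every sequence $\lambda_n\to0$ has a
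subsequence along which $v_{\lambda_n}$ converges in $H^1$ to a positive
radial solution of the limit equation. In {\rm(C5)} this solution is unique
and the whole family converges. Moreover, $K(v_\lambda)\sim P(v_\lambda)\sim1$,
$m_0-m_\lambda\sim\lambda$, and
$$\|v_\lambda\|_2^2=\frac{\gamma_K}k\Lambda+O(\lambda),\qquad
\|\nabla v_\lambda\|_2^2=\Big(1-\frac{\gamma_K}k\Big)\Lambda+O(\lambda).$$
If $q\ge\frac{2(2p+\alpha)}{2+\alpha}$ in {\rm(C4)}, or
$q\le\frac{2(2p+\alpha)}{2+\alpha}$ in {\rm(C5)}, then
$\frac{\gamma_K}k\Lambda-\|v_\lambda\|_2^2\sim\lambda$.
\end{theorem}

\begin{remark}
For $j=1,\dots,5$, the statement for (C$j$) contains \cite[Theorem 2.$j$]{MM}.
To compare the exponents, note that $2-\gamma=\frac{(N-2)(q-2)}2$ in (C2) and
$2-\gamma=(N-2)(p-1)-\alpha$ in (C3). For $N=3$ this gives
$1-\gamma=\frac{q-4}2$ and $1-\gamma=p-2-\alpha$, respectively. The
assertions in \cite{MM} that integrals of the rescaled family are of order
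one follow from the convergences above. The range $N=4$,
$1+\frac\alpha2<p\le2$ of (C3) is left open in \cite[Remark 2.2]{MM}.
In (C2) the constant $c_*$ depends on $\alpha$, and the function $V_1$ in
\cite[(2.7)]{MM} must be normalised in this way to solve the limit equation.
\end{remark}

\section{Preliminaries}\label{s3}

About equation \eqref{Q} we quote only existence and regularity
\cite{LM,LMZ}: \emph{in each of {\rm(C1)--(C5)}, a radial ground state exists
for all small $\lambda$, and every solution in $H^1$ belongs to
$W^{2,t}_{\rm loc}$ for all $t<\infty$.} (A solution that minimises
$J_\lambda$ on the Poho\v zaev manifold is a ground state in our sense,
because every ray $\{tu:t>0\}$ meets that manifold.) We also use the
following classical facts.

\smallskip
(a) The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states
that
\begin{equation}\label{HLS}
\|(I_\alpha*\phi)\psi\|_1\le C\|\phi\|_{t_1}\|\psi\|_{t_2}
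\quad\text{if }t_1,t_2>1,\quad\tfrac1{t_1}+\tfrac1{t_2}=1+\tfrac\alpha N.
\end{equation}
Hence each $F\in\{L_q,D_p\}$ is continuous on its space $L^r$, and
\begin{equation}\label{F}
F(u)\le C\|u\|_r^n,\qquad\|F'(u)\|_{r/(r-1)}\le C\|u\|_r^{n-1}.
\end{equation}
If $u_j\ge0$ is bounded in $L^r$ and $u_j\to u$ a.e., then
$F'(u_j)\to F'(u)$ in distributions. For $D_p$ this holds because
$I_\alpha*u_j^p$ converges weakly in $L^{2N/(N-\alpha)}$ and $u_j^{p-1}$
converges strongly in $L^{2N/(N+\alpha)}_{\rm loc}$.

\smallskip
(b) The nonnegative radial minimisers in \eqref{S} with $\|u\|_X^2=K(u)$ are
the functions $U_\rho$ in (C1), and the functions $W_\rho$ in (C2) and (C3).
This follows from the cases of equality in the sharp
Hardy--Littlewood--Sobolev and Sobolev inequalities
\cite[Theorems 4.3 and 8.3]{LL}. In (C2) one applies the two inequalities in
succession; $W_\rho$ gives equality in both.

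\smallskip
(c) The radial subspace of $H^1$ embeds compactly in $L^t$ for $2<t<2^*$
\cite{St}. A radially nonincreasing function $u\ge0$ satisfies
\begin{equation}\label{rad}
u(x)\le C|x|^{-N/t}\,\|u\|_{L^t(|x|/2<|y|<|x|)} .
\end{equation}

\smallskip
(d) For $a>0$, the inverse of $-\Delta+a$ on tempered distributions is
convolution with a positive kernel \cite[Theorem 6.23]{LL}, so it preserves
inequalities. For $a=1$ the kernel $G$ has integral one and
$G(x)\le C|x|^{2-N}$.

\smallskip
Up to sign, every radial ground state $v$ is positive and radially
nonincreasing. We recall the standard argument. Let $v^*$ be the symmetric
decreasing rearrangement of $|v|$, and let $t$ maximise $J_\lambda(tv^*)$.
The P\'olya--Szeg\H o and Riesz inequalities give
$m_\lambda\le J_\lambda(tv^*)\le J_\lambda(tv)\le m_\lambda$, so
$D_p(v^*)=D_p(v)$. By the strict Riesz inequality \cite[Theorem 3.9]{LL},
$|v|$ is a translate of $v^*$, and $|v|=v^*$ since $v$ is radial. Being
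continuous, $v$ has one sign, and by (d) it does not vanish. In particular
$v_\lambda(0)=\|v_\lambda\|_\infty<\infty$.

The next lemma expresses all the error terms through the single quantity
$$\delta_\lambda:=\lambda P(v_\lambda).$$

\begin{lemma}\label{energy}
In each regime $\|v_\lambda\|_{H^1}\sim K(v_\lambda)\sim1$ and
$\delta_\lambda\lesssim\lambda$. Furthermore,
\begin{gather}
\|v_\lambda\|_2^2=\frac{\gamma_K}kK(v_\lambda)+\frac{\gamma_P}s\delta_\lambda,
\label{Poh}\\
\|v_\lambda\|_X^2=\Lambda+O(\delta_\lambda),\qquad
K(v_\lambda)=\Lambda+O(\delta_\lambda),\label{norms}\\
\delta_{\lambda/2}\lesssim m_0-m_\lambda\lesssim\delta_\lambda.\label{gap}
\end{gather}
\end{lemma}

\begin{proof}
For every $u\in H^1\setminus\{0\}$,
$$m_\lambda\le\max_{t>0}J_0(tu)=\Big(\frac12-\frac1k\Big)
\left(\frac{\|u\|_{H^1}^2}{K(u)^{2/k}}\right)^{\frac k{k-2}}.$$
In (C1)--(C3), the dilations that preserve $K$ and $\|\cdot\|_X$ make
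$\|u\|_{H^1}^2-\|u\|_X^2$ arbitrarily small. As $H^1$ is dense in $X$, we get
$m_\lambda\le m_0$ in all regimes.

Write $v=v_\lambda$. The Nehari identity
\begin{equation}\label{Neh}
\|v\|_{H^1}^2=K(v)+\delta_\lambda
\end{equation}
gives $m_\lambda\ge(\frac12-\frac1{\min\{k,s\}})\|v\|_{H^1}^2$. Together with
\eqref{F} it also gives $\|v\|_{H^1}\ge c$. Thus $\|v\|_{H^1}\sim1$,
$\delta_\lambda\lesssim\lambda$ and $K(v)\sim1$.

By \eqref{scal}, the function $\Phi(t,\rho)=J_\lambda(tT_\rho v)$ is smooth,
and by the implicit function theorem so is its maximum point $t(\rho)$ in the
first variable. Since $t(1)=1$ and $\Phi(t(\rho),\rho)\ge m_\lambda=\Phi(1,1)$,
we have $\partial_\rho\Phi(1,1)=0$. This is the Poho\v zaev identity
\eqref{Poh}. Now $\gamma_K=k$ in (C1) and $\gamma_K=0$ in (C2), (C3), so
\eqref{Poh} and \eqref{Neh} yield
\begin{equation}\label{Poh2}
\|\nabla v\|_2^2=\frac\kappa q\,\delta_\lambda\ \text{ in (C1)},\qquad
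\|v\|_2^2=\frac{\gamma_P}s\,\delta_\lambda\ \text{ in (C2), (C3)}.
\end{equation}
Hence $\|v\|_{H^1}^2-\|v\|_X^2=O(\delta_\lambda)$ in all regimes. It follows
that $K(v)=\|v\|_X^2+O(\delta_\lambda)$, and that
$J_\lambda(tv)=E(tv)+O(\delta_\lambda)$ for bounded $t$. By \eqref{S},
\begin{equation}\label{tau}
E(\tau_\lambda v)\ge m_0,\qquad\text{where }
\tau_\lambda:=\big(\|v\|_X^2/K(v)\big)^{\frac1{k-2}}\to1.
\end{equation}
Therefore $m_0\ge m_\lambda\ge J_\lambda(\tau_\lambda v)\ge m_0-C\delta_\lambda$.
Since also $m_\lambda=(\frac12-\frac1k)\|v\|_X^2+O(\delta_\lambda)$, we obtain
\eqref{norms}.

Finally, let $u=v_{\lambda/2}$ and let $t$ maximise $J_\lambda(tu)$. From
$\|u\|_{H^1}^2=t^{k-2}K(u)+\lambda t^{s-2}P(u)$ we get $t\ge c$. Hence
\[
m_\lambda\le J_\lambda(tu)=J_{\lambda/2}(tu)-\frac{t^s}s\delta_{\lambda/2}
\le m_{\lambda/2}-c\,\delta_{\lambda/2}\le m_0-c\,\delta_{\lambda/2}.\qedhere
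\]
\end{proof}

\begin{lemma}\label{strong}
Suppose that $u_j\rightharpoonup u$ in $X$, that $\|u_j\|_X^2\to\Lambda$, and
that $u\ne0$ is a nonnegative radial solution of the limit equation. Then
$u_j\to u$ in $X$. Moreover, for some $\rho>0$, $u=U_\rho$ in {\rm(C1)} and
$u=W_\rho$ in {\rm(C2)}, {\rm(C3)}.
\end{lemma}

\begin{proof}
Testing the equation with $u$ gives $\|u\|_X^2=K(u)$, so $\|u\|_X^2\ge\Lambda$
by \eqref{S}. By weak lower semicontinuity equality holds. Thus the
convergence is strong and $u$ is a minimiser in \eqref{S}. Now apply (b).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

Put $\sigma=\zeta_\lambda^{-2}=\lambda\zeta_\lambda^{-\kappa}$. The rescaling
$v_\lambda\mapsto w_\lambda$ preserves $\|\cdot\|_2$ and $K$, and transforms
$J_\lambda$ into
$$E+\sigma R,\qquad R(u)=\frac12\|\nabla u\|_2^2-\frac1q\|u\|_q^q.$$
The function
$R(U_\rho)=\frac12\rho^{-2}\|\nabla U_1\|_2^2-\frac1q\rho^{-\kappa}\|U_1\|_q^q$
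has a negative minimum, attained only at $\rho=\rho_0$.

\smallskip
\emph{Step 1: the profile.} The family $w_\lambda$ is bounded in $L^2$. By
\eqref{Poh2} and the Gagliardo--Nirenberg inequality,
$$\|\nabla w_\lambda\|_2^2=\frac\kappa q\|w_\lambda\|_q^q
\le C\|\nabla w_\lambda\|_2^\kappa,$$
so it is bounded in $H^1$. Let $t_\lambda$ maximise
$(E+\sigma R)(tU_{\rho_0})$. Then $t_\lambda\to1$, and by \eqref{tau}
$$m_0+\sigma R(\tau_\lambda w_\lambda)\le m_\lambda
\le m_0+\sigma R(t_\lambda U_{\rho_0}).$$
Take any sequence $\lambda\to0$ along which $w_\lambda\to w$ weakly in $H^1$,
strongly in $L^q$ and a.e. The last inequality gives
\begin{equation}\label{R}
R(w)\le\liminf R(w_\lambda)\le\limsup R(w_\lambda)\le R(U_{\rho_0})<0.
\end{equation}
Thus $w\ne0$. Passing to the limit in
$-\sigma\Delta w_\lambda+w_\lambda=f(w_\lambda)+\sigma w_\lambda^{q-1}$, we
find $w=f(w)$. By \eqref{norms} and Lemma~\ref{strong}, $w=U_\rho$ and
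$w_\lambda\to w$ in $L^2$. Now \eqref{R} forces $\rho=\rho_0$ and
$R(w_\lambda)\to R(w)$, that is, $\|\nabla w_\lambda\|_2\to\|\nabla w\|_2$.
Hence the whole family converges to $U_{\rho_0}$ in $H^1$.

In particular $\delta_\lambda=\sigma\|w_\lambda\|_q^q\sim\zeta_\lambda^{-2}$
and $\delta_{\lambda/2}\sim\delta_\lambda$. Lemma~\ref{energy} and
\eqref{Poh2} give all the remaining assertions except the one on
$v_\lambda(0)$.

\smallskip
\emph{Step 2: the height.} We must show that $w_\lambda(0)\sim1$. The lower
bound follows from
$\|w_\lambda\|_q^q\le w_\lambda(0)^{q-2}\|w_\lambda\|_2^2$.

Write $v=v_\lambda$. As $I_\alpha$ and $v$ are radially nonincreasing,
$I_\alpha*v^p$ is largest at the origin. By \eqref{rad},
$v^{q-2}\le C|x|^{-\kappa}$. Evaluating $v=G*(f(v)+\lambda v^{q-1})$ at the
origin, we get
$$v(0)\le(I_\alpha*v^p)(0)\,v(0)^{p-1}
+C\lambda\,v(0)\int G(y)|y|^{-\kappa}\,dy.$$
The integral is finite because $\kappa<2$. Hence, for small $\lambda$,
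\begin{equation}\label{height}
v(0)^{p-2}(I_\alpha*v^p)(0)\ge\tfrac12 .
\end{equation}
Since $N(p-1)=\alpha$, the left side is invariant under the dilations
$v\mapsto t^{N/2}v(t\,\cdot)$.

Suppose that $w_\lambda(0)\to\infty$ along a sequence. Put
$t=w_\lambda(0)^{-2/N}\to0$ and $z_\lambda=t^{N/2}w_\lambda(t\,\cdot)$. Then
$z_\lambda(0)=1$ and $z_\lambda\le\min\{1,C|x|^{-N/2}\}$. For $x\ne0$,
\eqref{rad} and the $L^2$ convergence of $w_\lambda$ give
$$z_\lambda(x)\le C|x|^{-N/2}\|w_\lambda\|_{L^2(|y|<t|x|)}\to0.$$
As $Np/2>\alpha$, dominated convergence yields
$(I_\alpha*z_\lambda^p)(0)\to0$. This contradicts \eqref{height}.\qed

\section{Proof of Theorem \ref{T2}}\label{s5}

In this section we assume (C2) or (C3), and we write $v,w,\zeta$ for
$v_\lambda,w_\lambda,\zeta_\lambda$. Thus $v=T_\zeta w$, and
\begin{equation}\label{w}
-\Delta w+\zeta^2w=f(w)+\lambda\zeta^\gamma g(w),\qquad 0<w\le w(0)=c_*.
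\end{equation}
Identity \eqref{Poh2} becomes
\begin{equation}\label{balance}
\zeta^{2-\gamma}\|w\|_2^2=\frac\gamma s\,\lambda P(w).
\end{equation}
This will determine $\zeta$ once $P(w)$ and $\|w\|_2$ are known.

\begin{lemma}\label{conv}
As $\lambda\to0$, we have $\zeta\to0$ and $w\to W_1$ in $D^{1,2}$. Both terms
on the right side of \eqref{w} are uniformly bounded.
\end{lemma}

\begin{proof}
Since $K(v)\sim1$, \eqref{F} and \eqref{Poh2} give
$$c\le\|v\|_{2^*}^{2^*}\le v(0)^{2^*-2}\|v\|_2^2\le C\lambda\,v(0)^{2^*-2}.$$
Hence $\zeta\to0$. The kernel $I_\alpha$ is integrable on the unit ball and
belongs to $L^{2N/(N-\alpha)}$ outside it, so
$\|I_\alpha*w^p\|_\infty\lesssim1+\|w\|_{2Np/(N+\alpha)}^p$. As $v$ is bounded
in $H^1$, \eqref{scal} shows that for either functional $F$
$$\|F'(w)\|_\infty\lesssim1+\|w\|_r^{n/2}\lesssim1+\zeta^{-\gamma_F/2}.$$
Thus $f(w)\le C$, and $\lambda\zeta^\gamma g(w)\to0$ uniformly.

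In particular $-\Delta w\le C$. For a suitable $C$ the radial function
$w+C|x|^2$ is therefore subharmonic, and the mean value inequality gives
$$c_*-C|x|^2\le w(x)\le c_*.$$
Every weak limit point of $w$ in $D^{1,2}$ satisfies these bounds, so it is
nonzero, and by (a) it solves the limit equation. By \eqref{norms} and
Lemma~\ref{strong}, it is a strong limit and equals some $W_\rho$. The bounds
give $W_\rho(0)=c_*$, that is, $\rho=1$.
\end{proof}

By \eqref{rad} with $t=2^*$ we have $|x|^dw\le C$. Since $w$ converges in
$L^{2^*}$, the same inequality shows that for each $\eta>0$ there is $R_\eta$
such that, for all small $\lambda$,
\begin{equation}\label{small}
|x|^dw(x)\le\eta\quad\text{if }|x|\ge R_\eta.
\end{equation}
Put $M_\beta=\sup_x|x|^\beta w(x)$. We call $\beta$ \emph{admissible} if
$$d+\frac\gamma2<\beta<N-2.$$
Such exponents exist because $\gamma<N-2$. The point of the next lemma is
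that its bounds are linear in $M_\beta$, also when $p<2$.

\begin{lemma}\label{point}
Let $\beta$ be admissible. There are $\nu,C>0$, independent of $\lambda$,
such that if $M_\beta<\infty$ then
$$f(w)\le CM_\beta|x|^{-\beta-2}\big(|x|^dw\big)^\nu,\qquad
g(w)\le CM_\beta|x|^{-\beta-2+\gamma}.$$
\end{lemma}

\begin{proof}
As $\gamma_K=0$ and $|x|^dw\le C$, it suffices to prove for both functionals
$F$ that
\begin{equation}\label{pt}
F'(w)\le CM_\beta|x|^{-\beta-2+\gamma_F}\big(|x|^dw\big)^\nu
\quad\text{for some }\nu>0.
\end{equation}
For $F=L_q$ this holds with $\nu=q-2$, because $(q-2)d=2-\gamma_F$.

Let $F=D_p$. Consider the increasing affine function
$e(\theta)=pd+\theta(\beta-d)$ on the interval $[(2-p)_+,1]$. We have
$pd=\frac12(N+\alpha-\gamma_F)$ and $0\le\gamma_F\le\gamma$, so
$$e\big((2-p)_+\big)\le\max\{p,2\}\,d<N,\qquad e(1)>\frac{N+\alpha}2>\alpha.$$
Hence we may fix $\theta\in((2-p)_+,1)$ with $\alpha<e(\theta)<N$. Put
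$\nu=p-2+\theta>0$. Then
\begin{align*}
w^p&=w^\theta w^{p-\theta}\le CM_\beta^\theta|x|^{-e(\theta)},\\
w^{p-1}&=w^{1-\theta}w^\nu
\le M_\beta^{1-\theta}|x|^{-(1-\theta)\beta-\nu d}\big(|x|^dw\big)^\nu.
\end{align*}
For $\alpha<e<N$ the convolution $I_\alpha*|x|^{-e}$ is finite away from the
origin, and by homogeneity it equals $C|x|^{\alpha-e}$. Therefore
$$(I_\alpha*w^p)w^{p-1}\le CM_\beta|x|^{\alpha-\beta-(2p-2)d}
\big(|x|^dw\big)^\nu.$$
This is \eqref{pt}, since $(2p-2)d-\alpha=2-\gamma_F$.
\end{proof}

\begin{proposition}\label{decay}
For every admissible $\beta$ we have $M_\beta\le C$ for all small $\lambda$.
Consequently $w\to W_1$ in $L^t$ for $\frac N{N-2}<t<\infty$, and
$P(w)\to P(W_1)$.
\end{proposition}

\begin{proof}
For $0<\beta<N-2$ we have, in distributions on $\R^N$,
\begin{equation}\label{barrier}
(-\Delta+\zeta^2)|x|^{-\beta}
=\big(\beta(N-2-\beta)|x|^{-2}+\zeta^2\big)|x|^{-\beta}
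\ge c\,(|x|^{-2}+\zeta^2)|x|^{-\beta}.
\end{equation}

We first check that $M_\beta$ is finite for fixed $\lambda$. Since
$w\in L^2\cap L^\infty$, this holds for $0\le\beta\le N/2$ by \eqref{rad},
which covers $N=3,4$. If $N\ge5$, then $N/2$ is admissible. Suppose that
$M_\beta<\infty$ for an admissible $\beta$, and let
$\beta<\beta'<\min\{\beta+2-\gamma,N-2\}$. By Lemmas~\ref{conv} and
\ref{point}, the right side of \eqref{w} is at most a multiple of
$|x|^{-\beta'}$. Then \eqref{barrier} and (d) give $M_{\beta'}<\infty$.
Finitely many such steps reach any admissible exponent.

Now fix an admissible $\beta$. For $|x|\le R_\eta$ we have
$f(w)\le C\le CR_\eta^{\beta+2}|x|^{-\beta-2}$. For $|x|\ge R_\eta$ we
estimate $f(w)$ by Lemma~\ref{point} and \eqref{small}. For $g(w)$ we use
Lemma~\ref{point} everywhere, together with
$\zeta^\gamma|x|^{\gamma-2}\le|x|^{-2}+\zeta^2$. This gives
$$(-\Delta+\zeta^2)w\le C\big(R_\eta^{\beta+2}+(\eta^\nu+\lambda)M_\beta\big)
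(|x|^{-2}+\zeta^2)|x|^{-\beta}\quad\text{in }\R^N,$$
with $C$ independent of $\eta$ and $\lambda$. By \eqref{barrier} and (d),
$$M_\beta\le CR_\eta^{\beta+2}+C(\eta^\nu+\lambda)M_\beta.$$
For small $\eta$ and $\lambda$ the last term is at most $\frac12M_\beta$, so
$M_\beta\le C$.

Thus $w\le C(1+|x|)^{-\beta}$, where $\beta$ may be taken arbitrarily close to
$N-2$. Convergence in $L^t$ follows from Lemma~\ref{conv} by dominated
convergence. Finally, the exponent $r$ of $P$ satisfies
$\frac Nr=d+\frac\gamma s<N-2$. Hence $w\to W_1$ in $L^r$, and
$P(w)\to P(W_1)$.
\end{proof}

For $N\ge5$ the proposition includes convergence in $L^2$. In the two
remaining dimensions we compute the $L^2$ norm directly.

\begin{lemma}\label{mass}
If $N=4$, then $\|w\|_2^2\simeq2\pi^2c_*^2\ln(1/\zeta)$. If $N=3$, then
$\|w\|_2^2\simeq2\pi c_*^2/\zeta$.
\end{lemma}

\begin{proof}
Write $v=G*f(v)+z$ with $z=\lambda G*g(v)$, and let $r$ be the exponent of
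$P$. By \eqref{scal}, \eqref{Poh2} and Proposition~\ref{decay},
$$\lambda\|v\|_r^s\sim\lambda\zeta^\gamma\sim\|v\|_2^2\to0.$$
Since $L^{r/(r-1)}\subset H^{-1}$ and $s>2$, \eqref{F} gives
$$\|z\|_2\le\lambda\|g(v)\|_{H^{-1}}\lesssim\lambda\|v\|_r^{s-1}
\lesssim\lambda^{1/s}\|v\|_2^{2-2/s}=o(\|v\|_2).$$
Thus $\|v\|_2\simeq\|G*f(v)\|_2$. Put $h_\lambda=f(w)$ and
$\widehat h(\xi)=\int e^{-ix\cdot\xi}h\,dx$. After rescaling, Plancherel's
theorem yields
\begin{equation}\label{Pl}
\|w\|_2^2\simeq\|(-\Delta+\zeta^2)^{-1}h_\lambda\|_2^2
=\frac1{(2\pi)^N}\int\frac{|\widehat h_\lambda(\xi)|^2}{(|\xi|^2+\zeta^2)^2}\,d\xi.
\end{equation}

Next, $h_\lambda\to h_0:=f(W_1)$ in $L^1$. In (C3) this follows from
Proposition~\ref{decay} with $t=2^*-1$. In (C2) we use \eqref{HLS} with
$\frac\alpha N<\frac1{t_2}<\min\{1,\frac{2+\alpha}N\}$. Both $pt_1$ and
$(p-1)t_2$ then exceed $\frac N{N-2}$, so $w^p$ converges in $L^{t_1}$ and
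$w^{p-1}$ converges in $L^{t_2}$.

Consequently $\widehat h_\lambda$ converges uniformly to the bounded
continuous function $\widehat h_0$, and
$$\widehat h_0(0)=-\int\Delta W_1=(N-2)|\mathbb S^{N-1}|\,c_*=
\begin{cases}4\pi^2c_*,&N=4,\\ 4\pi c_*,&N=3.\end{cases}$$
Fix $\eta>0$. As $h_\lambda$ is bounded in $L^1\cap L^\infty$, the region
$|\xi|>\eta$ contributes at most $\eta^{-4}\|h_\lambda\|_2^2=O(1)$ to
\eqref{Pl}. On the other hand,
$$\frac1{(2\pi)^N}\int_{|\xi|<\eta}\frac{d\xi}{(|\xi|^2+\zeta^2)^2}\simeq
\begin{cases}\frac1{8\pi^2}\ln\frac1\zeta,&N=4,\\[1mm]
\frac1{8\pi\zeta},&N=3,\end{cases}$$
which tends to infinity. Letting $\lambda\to0$ and then $\eta\to0$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The convergence of $w$ is contained in Lemma~\ref{conv} and
Proposition~\ref{decay}. By \eqref{balance},
$$\zeta^{2-\gamma}\|w\|_2^2\simeq b\lambda.$$
We insert $\|w\|_2\to\|W_1\|_2$ if $N\ge5$, and Lemma~\ref{mass} if $N=3,4$.
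For $N=4$, taking logarithms also shows that
$(2-\gamma)\ln\frac1\zeta\simeq\ln\frac1\lambda$. This proves \eqref{rates}.

By scaling, $P(v)\simeq P(W_1)\zeta^\gamma$ and
$\|v\|_2^2\simeq b\lambda\zeta^\gamma$. Hence
$\delta_\lambda\sim\lambda\zeta^\gamma$, and \eqref{rates} shows that
$\delta_{\lambda/2}\sim\delta_\lambda$. The estimates of $m_0-m_\lambda$,
$\|\nabla v\|_2^2$ and $K(v)$ are now \eqref{gap} and \eqref{norms}.
Finally, if $N\ge5$, then $w\to W_1$ in $H^1$ and
$\zeta/\xi_\lambda\to\rho_0$, so
$\xi_\lambda^dv(\xi_\lambda\,\cdot)=T_{\zeta/\xi_\lambda}w\to W_{\rho_0}$
in $H^1$.
\end{proof}

\section{Proof of Theorem \ref{T3} and Final Remarks}\label{s6}

\begin{proof}[Proof of Theorem \ref{T3}]
Along a subsequence of any $\lambda_n\to0$, we have $v_{\lambda_n}\to v_0$
weakly in $H^1$ and a.e., and $v_0$ solves the limit equation. The exponent
$r$ of $K$ lies in $(2,2^*)$, so (c) and \eqref{norms} give
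$K(v_0)=\Lambda>0$. By Lemma~\ref{strong} the convergence is strong, and
$v_0=G*f(v_0)>0$. In (C5), the equation $-\Delta v+v=v^{q-1}$ has only one
positive radial solution in $H^1$ \cite{Kw}, so the whole family converges.

As $P(v_{\lambda_n})\to P(v_0)>0$ along every such subsequence, we have
$\delta_\lambda\sim\lambda$. Lemma~\ref{energy} now gives every estimate but
the last. For that one, we combine \eqref{Poh} with
$m_\lambda=\frac{k-2}{2k}K(v_\lambda)+\frac{s-2}{2s}\delta_\lambda$ and obtain
$$\frac{\gamma_K}k\Lambda-\|v_\lambda\|_2^2
=\frac{2\gamma_K}{k-2}(m_0-m_\lambda)
+\frac{s-2}s\Big(\frac{\gamma_K}{k-2}-\frac{\gamma_P}{s-2}\Big)\delta_\lambda.$$
The first term on the right is positive and of order $\lambda$. The quotient
$\gamma_F/(n-2)$ equals $\frac2{q-2}-d$ for $L_q$ and
$\frac{2+\alpha}{2p-2}-d$ for $D_p$. Hence the second term is nonnegative
exactly under the stated conditions on $q$.
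\end{proof}

\begin{remark}
Uniqueness and nondegeneracy of the ground states of \eqref{Q} are not used.
Since the family $\{v_\lambda\}$ was arbitrary, all the estimates hold
uniformly over the set of positive radial ground states. Undoing the
rescaling described in the Introduction turns them into estimates for
\eqref{Pe} as $\eps\to0$ and $\eps\to\infty$.
\end{remark}

\end{document}
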